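\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\title{The Boots-Royle/Cao-Vince theorem for walks of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Ning and Wang proved that $K_2\vee P_{n-2}$ uniquely maximizes the spectral radius among planar graphs of order $n\geq9$. We prove that, in the same range, it uniquely maximizes the number of walks of each length $k\geq2$ and the number of closed walks of each even length $k\geq4$. The results on walks and on the spectral radius extend to every matrix $\alpha D+(1-\alpha)A$ with $0\leq\alpha<1$, and to graphs with any number of apex vertices. The proof uses no computer search.
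\end{abstract}

\section{Introduction}

For a graph $G$ with adjacency matrix $A$ and degree matrix $D$, let $\lambda(G)$ be the largest eigenvalue of $A$. Write $H_n:=K_2\vee P_{n-2}$ for the join of an edge and a path. Boots and Royle \cite{BR} in 1991, and Cao and Vince \cite{CV} in 1993, proposed $H_n$ as the planar graph with the largest $\lambda$. Ellingham and Zha \cite{EZ} obtained the bound $\lambda(G)\leq2+\sqrt{2n-6}$, and Tait and Tobin \cite{TT} confirmed the conjecture for large $n$. Zhai, Fang and Lin \cite{ZFL} gave an explicit threshold and treated surfaces of higher genus. The problem was then settled for all orders. Let $E_7$ and $E_8$ be obtained from $K_4$ by inserting a vertex of degree three into three faces and into all four faces, respectively.

\begin{theorem}[Liu--Ning--Wang \cite{LNW}]\label{thm:LNW}
Let $n\geq3$. Among planar graphs of order $n$, the only maximizer of $\lambda$ is $H_n$ if $n\notin\{7,8\}$, and $E_n$ otherwise.
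\end{theorem}

The orders $4\leq n\leq14$ are handled in \cite{LNW} by computer. Less is known about Nikiforov's matrices $A_\alpha:=\alpha D+(1-\alpha)A$ \cite{Nik}. Yu, Wang and Guo \cite{YWG} showed that $H_n$ is extremal for the signless Laplacian $2A_{1/2}$ when $n\geq456$, and Yu, Kang, Liu and Shan \cite{YKLS} studied other values of $\alpha$ for large order.

The spectral radius records only the exponential growth rate of the number of walks. This paper shows that $H_n$ is extremal at each individual length, with no loss in the range of $n$. Let $\lambda_\alpha(G)$ be the largest eigenvalue of $A_\alpha$, and put
\[
W_k^\alpha(G):=\one^\top A_\alpha^k\one .
\]
Thus $W_k^0(G)$ counts the walks of length $k$. A graph is \emph{$r$-apex} if deleting some $r$ vertices makes it planar; the case $r=0$ gives the planar graphs.

\begin{theorem}\label{thm:main}
Let $r\geq0$, and let $G$ be an $r$-apex graph on $n+r$ vertices.
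\begin{enumerate}
\item[$(1)$] If $n\geq9$ and $G\neq K_r\vee H_n$, then for every $\alpha\in[0,1)$ and every $k\geq2$,
\[
W_k^\alpha(G)<W_k^\alpha(K_r\vee H_n)\qquad\text{and}\qquad
\lambda_\alpha(G)<\lambda_\alpha(K_r\vee H_n).
\]
\item[$(2)$] If $3\leq n\leq8$, the same holds for $\alpha=0$ and $k\geq3$, with $E_n$ in place of $H_n$ when $n\in\{7,8\}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:LNW} is the eigenvalue statement for $r=\alpha=0$, which therefore receives a proof without computer search. The case $r=0$, $\alpha=1/2$ lowers the threshold in \cite{YWG} from $456$ to $9$. By (2), the condition $n\geq9$ in (1) is best possible for every $r$. There is a companion result for closed walks.

\begin{theorem}\label{thm:closed}
If $G\neq H_n$ is a planar graph of order $n\geq9$, then $\tr A(G)^k<\tr A(H_n)^k$ for every even $k\geq4$.
\end{theorem}

The maximum values of $W_2^0$ and $\tr A^4$ follow from classical bounds on the sum of squared degrees \cite{Tru} and on the number of $4$-cycles \cite{HS}. We do not settle closed walks of odd length $k\geq5$. Walks are homomorphisms from paths, and Proposition \ref{prop:trees} shows that paths cannot be replaced by arbitrary trees.

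Our method is to derive a recurrence for the walk counts and to bound its error term vertex by vertex. The use of row sums of a polynomial in $A$ goes back to \cite{EZ}. The polynomial $x^2-3x-(2n-7)$, the excess $d(v)-4$ and the attention to cubic vertices come from \cite{LNW}.

Section \ref{sec:prelim} fixes notation and treats the shortest walks. Section \ref{sec:local} proves two inequalities for the neighborhood of a vertex in a triangulation. Section \ref{sec:rec} applies them to the recurrence, and Section \ref{sec:finish} deduces the theorems.

\section{Notation and preliminary results}\label{sec:prelim}

Until Section \ref{sec:finish}, $G$ is a plane triangulation with vertex set $V$ and order $n\geq5$. A vertex is \emph{cubic} if it has degree $3$ and \emph{universal} if it has degree $n-1$. The universal vertices of $H_n$ are $u_1,u_2$, and its path is $v_1\cdots v_{n-2}$.

We use the following standard facts. Three vertices have at most two common neighbors. Cubic vertices are pairwise nonadjacent, and deleting one leaves a triangulation. A triangulation with a universal vertex has a cubic vertex, and one with two universal vertices is $H_n$ (see \cite[Sections 5 and 6]{LNW}).

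For a vector $f$ on $V$ and $S\subseteq V$, write $f(S):=\sum_{v\in S}f(v)$. Put
\[
m:=n-5,\qquad c(v):=d(v)-4,\qquad \bar d(v):=n-1-d(v)=m-c(v),
\]
so that $c(V)=2m-2$. Define
\[
\psi(v):=c(N[v])-(2m-1)=-1-c(V\setminus N[v]),\qquad \chi(v):=-c(v)\bar d(v),
\]
\[
\gamma(G):=W_2^0(H_n)-W_2^0(G),\qquad \eta(G):=\tr A(H_n)^4-\tr A(G)^4 .
\]
Since $W_2^0=\sum_vd(v)^2$, we have $\sum_vc(v)^2=2m^2+2-\gamma(G)$. Consequently,
\begin{equation}\label{eq:sums}
\psi(V)=n-8-\gamma(G),\qquad \chi(V)=2m+2-\gamma(G).
\end{equation}
If $C_4(G)$ is the number of $4$-cycles, then $\eta(G)=8(C_4(H_n)-C_4(G))+2\gamma(G)$.

\begin{theorem}[Hakimi--Schmeichel \cite{HS}]\label{thm:HS}
Every triangulation $G$ of order $n\geq5$ satisfies $C_4(G)\leq C_4(H_n)=(n^2+3n-22)/2$.
\end{theorem}

For a cubic vertex $w$ and $u\notin N[w]$, let $\mu_u:=|N(u)\cap N(w)|$. At most one $\mu_u$ equals $3$, and the degrees in $N(w)$ sum to $9+\sum\mu_u$. Hence
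\begin{equation}\label{eq:cubic}
\psi(w)=-1+\sum_{u\notin N[w]}(\mu_u-2)\leq0 .
\end{equation}

\begin{lemma}\label{lem:legs}
If $\psi(w)=0$ for a cubic vertex $w$, then either $G\in\{H_n,E_7,E_8\}$, or $n\geq8$ and another cubic vertex has $\psi<0$.
\end{lemma}

\begin{proof}
Let $N(w)=\{a_1,a_2,a_3\}$. By \eqref{eq:cubic}, one vertex $u$ has $\mu_u=3$, and all the other values equal $2$. So the vertices inside the triangle $ua_ia_j$ are adjacent to both $a_i$ and $a_j$. If there are any, they form a path leading from $u$ to a cubic vertex. Let $l_1\geq l_2\geq l_3\geq0$ be the lengths of the three paths. If $l_2=0$, then $G=H_n$. If $l_1=l_2=1$, then $G\in\{E_7,E_8\}$. Otherwise $l_1\geq2$, $l_2\geq1$ and $n\geq8$. If $w'$ is the end of the first path, then the end of the second has only one neighbor in $N(w')$, and so $\psi(w')<0$.
\end{proof}

\begin{lemma}\label{lem:gap}
Both $\gamma$ and $\eta$ vanish on $H_n$, $E_7$ and $E_8$. Every other triangulation satisfies
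\[
\gamma(G)\geq\max\{2,\,2n-14\},\qquad \eta(G)\geq\min\{12n-84,\,8n-40\}.
\]
\end{lemma}

\begin{proof}
Let $w$ be cubic. Comparing its deletion with that of $v_1$ from $H_n$ gives $\gamma(G)=\gamma(G-w)-2\psi(w)$. Also, $w$ lies on $3+\sum\binom{\mu_u}{2}$ cycles of length four, while $v_1$ lies on $n+1$. So deleting $w$ preserves $\gamma$ and $\eta$ if $\psi(w)=0$, which proves the first assertion. If $\psi(w)<0$ and $p:=\max\{1,|\{u:\mu_u\leq1\}|\}$, then
\begin{equation}\label{eq:step}
\gamma(G)\geq\gamma(G-w)+2p,\qquad\eta(G)\geq\eta(G-w)+12p.
\end{equation}

Now let $G\notin\{H_n,E_7,E_8\}$, so $n\geq6$, and use induction on $n$. If $G$ has no cubic vertex, then $0\leq c(v)\leq m-1$ for all $v$, whence $\sum c(v)^2\leq2(m-1)^2$. Thus $\gamma(G)\geq4n-20$, and $\eta(G)\geq8n-40$ by Theorem \ref{thm:HS}.

Otherwise Lemma \ref{lem:legs} gives a cubic vertex $w$ with $\psi(w)<0$. Then \eqref{eq:step} completes the induction unless $G-w\in\{H_{n-1},E_8\}$, and in these cases it suffices to check that $p\geq n-7$. If $G-w=H_{n-1}$, we may assume $N(w)=\{u_1,v_i,v_{i+1}\}$, and at least $n-7$ path vertices have $\mu_u=1$. If $G-w=E_8$, two cubic vertices of $E_8$ have $\mu_u=1$.
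\end{proof}

\section{Neighborhoods in a triangulation}\label{sec:local}

In this section $G\neq H_n$. Fix a vertex $v$ of degree $d\geq4$ and put $Y:=N(v)$. Call the vertices outside $N[v]$ \emph{far}. The cycle through $Y$ around $v$ bounds a disc containing all far vertices. Its chords cut this disc into \emph{cells}, and we identify a cell $F$ with the induced cycle bounding it. Let $\ell_F$ be its length and $q:=\sum_F(\ell_F-3)$, so that there are $d-3-q$ chords. For $a\in Y$, let $o_a$ count the chords at $a$ and let $e_a$ count the far neighbors of $a$. Then $c(a)=o_a-1+e_a$.

A cell is \emph{occupied} if it contains a far vertex. All cells with $\ell_F\geq4$ are occupied. In an occupied cell $F$, every inner edge has a far end. Hence the set $C$ of far vertices in $F$ is connected, and each vertex of $F$ has a neighbor in $C$. There are $3|C|+\ell_F-3$ inner edges, so $c(C)=\ell_F-3+e(G[C])-|C|\geq\ell_F-4$. Writing $s$ for the number of occupied triangular cells, we obtain
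\begin{equation}\label{eq:psi}
\psi(v)\leq s-1.
\end{equation}

We first shrink the interior of each occupied cell to one vertex.

\begin{lemma}\label{lem:contract}
Contracting edges between far vertices yields a triangulation $G^*$ with one vertex in each occupied cell, such that $J:=\psi_G(Y)-\psi_{G^*}(Y)$ has the following properties.
\begin{enumerate}
\item[$(1)$] If $d\geq5$, then $J\leq0$. If $d=6$, $q=0$ and $G^*\neq G$, then $J\leq-1$.
\item[$(2)$] If $d=4$, then $J\leq2$, and $J\leq1$ when $n\leq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some edge has two far ends, then some such edge lies in no separating triangle. Indeed, suppose there is a separating triangle with two far vertices $x,x'$, and choose one whose side away from $v$ is minimal. Let $xx'y$ be the face on that side. Then $y$ is far, and $xy$ lies in no separating triangle.

Let $xy$ be such an edge, and let $a,b$ be the two common neighbors of $x$ and $y$. Then $G':=G/xy$ is a triangulation. The merged vertex has excess $c(x)+c(y)$, while $c(a)$, $c(b)$ and $m$ each drop by one. So for $u\in Y$,
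\[
\psi_G(u)-\psi_{G'}(u)=|N[u]\cap\{a,b\}|-2-[u\in N(x)\setminus N(y)]\,c(y)-[u\in N(y)\setminus N(x)]\,c(x),
\]
where the square brackets around a condition denote its indicator. Call $\psi_G(Y)-\psi_{G'}(Y)$ the \emph{cost} of the contraction. It is nonpositive unless $x$ or $y$ is cubic.

Suppose $x$ is cubic, with $T:=N(x)=\{y,a,b\}$. The displayed difference is $0$ for $u\in T$ and $|N(u)\cap T|-2$ otherwise. So the cost is at most $1$. It equals $1$ only if some $u\in Y$ is adjacent to all of $T$ and every other vertex of $Y\setminus T$ has two neighbors in $T$. Assume that some $u\in Y$ is adjacent to all of $T$.

If $a,b\notin Y$, the connected set $N[v]\setminus\{u\}$ lies in one face of the $K_4$ on $T\cup\{u\}$, and this face has just two vertices of $T$. Cost $1$ would make both of them adjacent to all of $Y$, giving a $K_{3,3}$ with $v$.

If $a\in Y$ and $b\notin Y$, cost $1$ would give each vertex of $Y$ a neighbor in $\{y,b\}$, so there would be no chords. Then $a$, $u$ and a vertex of $Y\setminus N[a]$ would be three common neighbors of $v,y,b$.

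If $a,b\in Y$, the cell containing $y$ is $abu$. At most one further vertex of $Y$ is adjacent to both $a$ and $b$, so the cost is at most $5-d$. Cost $1$ requires that $d=4$ and that $ab$ is a chord.

Repeat the contraction until $G^*$ is reached. The last contraction in a triangular cell is of the third type, because the cell and its two far vertices form $H_5$. This proves (1).

Let $d=4$. After a contraction of cost $1$ in the cell $abu$, the third vertex of the face on $ab$ in that cell is adjacent to $u$. Later contractions preserve this property, and it prevents another contraction of cost $1$ in the cell. So $J\leq2$. If $J=2$ and $n\leq9$, each of the two cells contains exactly two vertices of $G$, both adjacent to $a$ and $b$. Then $a$ and $b$ are universal, contrary to $G\neq H_n$.
\end{proof}

Let $h$ be the number of cubic neighbors of $v$, and define
\[
\Phi(v):=\psi(N(v))+h\,\psi(v)_+,\qquad\text{where } z_+:=\max\{z,0\}.
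\]
Two graphs of order nine need separate attention. Obtain $E_9$ from $E_8$ by inserting a cubic vertex into one face. Obtain $E_9'$ from $H_7$ by inserting cubic vertices into $u_1v_2v_3$ and $u_1v_3v_4$.

\begin{lemma}\label{lem:Phi}
We have $\Phi(v)\leq0$. Moreover, $\Phi(v)\leq-1$ unless either $d=4$ and $n\geq10$, or $d=6$, the far vertices are independent and $G\in\{E_7,E_8,E_9,E_9'\}$.
\end{lemma}

\begin{proof}
Let $O:=G[Y]$. For a cell $F$ put $\delta(F):=\sum_{u\in Y\setminus F}(2-|N(u)\cap F|)$. Each summand is nonnegative, since $O$ is outerplanar.

In $G^*$ we have $\psi(Y)=-d-\sum_ac(a)|Y\setminus N[a]|$, where $a$ runs over all vertices. For $a\in Y$, the last factor is $d-3-o_a$. The far vertex in an occupied cell $F$ of length $\ell$ contributes $(\ell-4)(d-\ell)$ to the sum. Through the terms $e_a$, its edges contribute a further
\[
\sum_{a\in F}|Y\setminus N[a]|=\ell(\ell-3)+(\ell-2)(d-\ell)+\delta(F).
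\]
Therefore, with $B(O):=-d+\sum_{a\in Y}\big(o_a^2-(d-2)o_a+d-3\big)$,
\[
\psi_{G^*}(Y)=B(O)-\sum_{F\text{ occupied}}\big((\ell_F-3)(2d-\ell_F)+\delta(F)\big).
\]
Triangulate each cell by chords from one of its vertices, and call the resulting maximal outerplanar graph $O'$. In a cell of length $\ell$, this raises $B$ by at least
\[
(\ell-3)^2+(\ell-3)-2(d-2)(\ell-3)=2(\ell-3)-(\ell-3)(2d-\ell).
\]
Also, $B(O')$ is the value of $\psi(Y)$ in $K_1\vee O'$. By \eqref{eq:sums}, it equals $d-6-\gamma'$, where $\gamma':=\gamma(K_1\vee O')\geq0$.

A cubic vertex of $Y$ lies on no occupied cell, and its two neighbors in $Y$ lie together on at most one occupied cell. It thus contributes at least $1$ to $\delta(F)$ for all occupied $F$ but at most one. Hence
\[
R:=\sum_{F\text{ occupied},\ \ell_F=3}\delta(F)-h(s-1)_+\geq0 .
\]
Together with \eqref{eq:psi}, these estimates give
\begin{equation}\label{eq:Phi}
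\Phi(v)\leq d-6-\gamma'-2q-\sum_{\ell_F\geq4}\delta(F)-R+J.
\end{equation}
For $d\in\{4,5\}$, the lemma now follows from Lemma \ref{lem:contract}.
\smallskip

\noindent\emph{Case 1: $d\geq7$.} The graph $K_1\vee O'$ has a universal vertex, so it is not $E_8$. If it is not $H_{d+1}$, then $\gamma'\geq2d-12$ and $\Phi(v)\leq6-d$. Otherwise all chords share an end, and every cell consists of this vertex and a subpath of the cycle. Thus $\delta(F)\geq d-\ell_F-2$. If some $\ell_F\geq4$, then $2q+\delta(F)\geq d-4$ and $\Phi(v)\leq-2$. If not, then $h\leq2$, and $s\geq1$ because $G\neq H_n$. So $R\geq s(d-5)-2(s-1)\geq d-5$ and $\Phi(v)\leq-1$.
\smallskip

\noindent\emph{Case 2: $d=6$.} Here $\Phi(v)\leq0$, and equality forces $q=\gamma'=R=0$ and $G=G^*$. In particular, $K_1\vee O\in\{H_7,E_7\}$.

For $H_7$, the four cells in order have $\delta=2,1,1,2$. We have $s\geq1$, and $h$ counts the unoccupied end cells. So $R=0$ only if exactly the two middle cells are occupied, that is, $G=E_9'$.

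For $E_7$, the central cell has $\delta=0$ and the other three have $\delta=2$. If $i$ of these three are occupied, then $s\in\{i,i+1\}$ and $R=2i-(3-i)(s-1)_+$. This vanishes only for $i=0$ or $(i,s)=(1,2)$, giving $G\in\{E_7,E_8,E_9\}$.
\end{proof}

The second inequality is needed only for $\alpha>0$. For every vertex $v$, cubic or not, define
\[
\Theta(v):=\chi(N(v))+(d(v)-3)\psi(v).
\]

\begin{lemma}\label{lem:Theta}
Let $n\geq9$ and $d=d(v)$. If $d\in\{3,4,n-1\}$, then $\Theta(v)\leq1$. Otherwise $\Theta(v)\leq d+1$; moreover, $\Theta(v)\leq4$ if $d=5$, and $\Theta(v)\leq d$ if $d=n-2$.
\end{lemma}

\begin{proof}
If $d=3$, then $\Theta(v)\leq0$, as $\chi$ is positive only at cubic vertices. If $d=n-1$, then \eqref{eq:sums} and Lemma \ref{lem:gap} give $\Theta(v)=m+1-\gamma(G)\leq10-n$. In the other cases put $e:=\bar d(v)$. Expanding the definitions,
\begin{equation}\label{eq:Theta}
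\Theta(v)=\sum_{a\in Y}c(a)\big(c(a)+1-e\big)-(d-3)(d+2e-5).
\end{equation}
If $d=4$, then $e=m$. A summand equals $m$ if $a$ is cubic or universal, and is nonpositive otherwise. There is at most one universal vertex, and two cubic neighbors would force $n=5$. So $\Theta(v)\leq2m-(2m-1)=1$.

Let $5\leq d\leq n-2$. The summand in \eqref{eq:Theta} equals $o_a(o_a-1)+eo_a-(2o_a-1+e_a)(e-e_a)$. We have $\sum o_a=2(d-3-q)$, and counting pairs of chords gives $\sum o_a(o_a-1)\leq(d-3)(d-4)$. It follows that
\[
\Theta(v)\leq d-3+\sum_{z\text{ far}}\zeta(z),\qquad
\zeta(z):=-2q-\sum_{a\in Y\setminus N(z)}(2o_a-1+e_a).
\]

Let $z$ lie in a cell $F$ of length $\ell$, and let $\sigma$ be the number of occupied cells. The set $Y\setminus F$ splits into arcs of the cycle, each cut off by a chord on $F$, its \emph{base}. For an arc $I$, let $q_I$ be the contribution to $q$ of the cells beyond its base. Exactly $2|I|-q_I$ edges of $G[Y]$ meet $I$, and at least $|I|-1$ lie within $I$. Hence
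\[
\sum_{a\in I}(2o_a-1)\geq|I|-2-2q_I .
\]
Next, $\sum_{a\in Y\setminus F}e_a\geq\sigma-1$, because every other cell has a vertex outside $F$. Finally, each $a\in F\setminus N(z)$ has $2o_a-1+e_a\geq2o_a$, which is at least twice the number of bases at $a$. If $j$ bases have both ends in $N(z)$, these estimates and $q=\ell-3+\sum q_I$ yield
\[
\zeta(z)\leq2j-(d-\ell)-2(\ell-3)-(\sigma-1),\qquad j\leq\min\{\ell,d-\ell\}.
\]
If $z$ misses a vertex of $F$, then $j\leq\ell-2$. In that case $\zeta(z)\leq5-d\leq0$ for $\ell=3$, and $\zeta(z)\leq4-\ell\leq0$ for $\ell\geq4$. At most one far vertex is adjacent to all of $F$, and for it $\zeta(z)\leq\min\{4,d-2\}-\sigma$. Thus
\[
\Theta(v)\leq d-3+\sigma\big(\min\{4,d-2\}-\sigma\big)_+ .
\]
The three bounds follow, since $\sigma=1$ when $d=n-2$.
\end{proof}

\section{A recurrence for weighted walks}\label{sec:rec}

Fix $t\geq0$ and consider the nonnegative matrix $M:=A+t(D-3I)$. Put
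\[
g_j:=M^j\one,\qquad\omega_j:=g_j(V),\qquad\varepsilon:=\psi+t\chi .
\]
Let $\kappa$ be the spectral radius of $M$, and let $x$ be its Perron vector with $x(V)=1$. As $M$ is primitive, $g_j/\omega_j\to x$. Also $g_{j+1}\geq3g_j$, because $M\one\geq3\cdot\one$. Below, $g$ stands for any of the vectors $g_0,g_1,\ldots$ or $x$.

The definitions give $M\one=(1+t)c+(4+t)\one$ and $Mc=\varepsilon+(t(m+1)-1)c+(2m-1)\one$. Eliminating $c$,
\begin{equation}\label{eq:quad}
M^2\one=\beta_1M\one+\beta_0\one+(1+t)\varepsilon,
\end{equation}
where $\beta_1:=3+(m+2)t$ and $\beta_0:=2m+3-(2m+4)t-(m+1)t^2$. Hence
\begin{align}
\omega_{j+3}-\beta_1\omega_{j+2}-\beta_0\omega_{j+1}&=(1+t)(M\varepsilon)^\top g_j,\label{eq:rec}\\
\kappa^3-\beta_1\kappa^2-\beta_0\kappa&=(1+t)(M\varepsilon)^\top x.\label{eq:eig}
\end{align}
The coefficients depend only on $n$ and $t$, and the error vector is
\begin{equation}\label{eq:err}
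M\varepsilon=A\psi+t\Theta+t^2(D-3I)\chi .
\end{equation}

\begin{lemma}\label{lem:dom}
If $N[w]\subsetneq N[u]$, then $g(w)\leq g(u)$, with strict inequality for $x$ and for $g_j$ with $j\geq1$.
\end{lemma}

\begin{proof}
Let $Z:=N[u]\setminus N[w]$, $y_j:=g_j(u)-g_j(w)$ and $\xi_j:=g_j(Z)+t|Z|g_j(u)$. Then $y_0=0$ and $y_{j+1}=\xi_j+\beta y_j$, where $\beta:=t(d(w)-3)-1\geq-1$. The sequence $\xi_j$ is positive and strictly increasing. If $\beta\geq0$, clearly $y_{j+1}>0$. If $\beta<0$, induction gives $0\leq y_j<\xi_j$, and again $y_{j+1}>0$. Passing to the limit gives $x(w)\leq x(u)$. Equality is excluded by $(\kappa-\beta)(x(u)-x(w))=x(Z)+t|Z|x(u)>0$.
\end{proof}

The lemma applies to a cubic vertex and any of its neighbors. Setting $\Phi:=0$ on cubic vertices, we therefore have
\begin{equation}\label{eq:discharge}
(A\psi)^\top g=\sum_{d(v)\geq4}\psi(N(v))g(v)+\sum_{d(w)=3}\ \sum_{v\in N(w)}\psi(v)g(w)\leq\Phi^\top g .
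\end{equation}
The next two propositions separate the error term of $H_n$ from that of every other triangulation. Put
\[
\tau:=t\quad(n\geq10),\qquad\tau:=\frac{5t}2-\frac3{16}\quad(n=9).
\]

\begin{proposition}\label{prop:G}
If $n\geq9$ and $G\neq H_n$, then $(M\varepsilon)^\top g\leq\tau g(V)$.
\end{proposition}

\begin{proof}
By \eqref{eq:err} and \eqref{eq:discharge}, $(M\varepsilon)^\top g\leq P^\top g$, where $P:=\Phi+t\Theta-t^2c(c+1)\bar d$ entrywise. We estimate $P$ by Lemmas \ref{lem:Phi} and \ref{lem:Theta}.
\smallskip

\noindent\emph{Case 1: $n\geq10$.} At vertices of degree $3$, $4$ or $n-1$, we have $P\leq t$. At any other vertex, $c,\bar d\geq1$, $c+\bar d\geq5$, and
\[
P-t\leq-1+(c+4)t-c(c+1)\bar d\,t^2 .
\]
This is nonpositive because $(c+4)^2\leq4c(c+1)\bar d$. Indeed, for $c=1,2,3$ the right side is at least $32,72,96$, and for $c\geq4$ the inequality holds already with $\bar d=1$.
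\smallskip

\noindent\emph{Case 2: $n=9$.} Let $X:=\{v:\Phi(v)\leq-1\}$, and call a noncubic vertex outside $X$ \emph{exceptional}. On $X$, the quantity $P-5t/2$ is at most $-1$ for degrees $4$ and $8$, at most $-1+3t/2-6t^2$ for degree $5$, and at most $-1+9t/2-12t^2$ for degrees $6$ and $7$. Each of these is at most $-37/64$.

An exceptional vertex is a vertex of degree $6$ in $E_9'$, or the vertex of degree $6$ in $E_9$ adjacent to the vertex of degree $4$. It has $\psi=1$, and its neighbors have degrees $(8,6,5,5,3,3)$ or $(7,7,6,4,3,3)$. Thus $\Theta=3$ and $P-5t/2\leq t/2-12t^2\leq1/192$. At cubic vertices $P\leq t$.

We claim that $g(V\setminus X)\leq2g(X)$. If no vertex is exceptional, then $V\setminus X$ consists of at most six cubic vertices, and each has $3g(w)\leq g(X)$. In $E_9'$, Lemma \ref{lem:dom} bounds both vertices of degree $6$ by $u_1$, two cubic vertices by $v_2$, and the other two by $v_4$. In $E_9$, the four cubic vertices can be matched to distinct neighbors in $X$. Moreover, the exceptional vertex $v$ has $N(v)\subseteq N(a)\cup N(b)$, where $a,b\in X$ have degree $7$. So $g_j(v)\leq g_j(a)+g_j(b)$ by induction on $j$, and likewise for $x$. This proves the claim. Consequently,
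\[
P^\top g-\frac{5t}2g(V)\leq\Big(-\frac13\cdot\frac{37}{64}+\frac23\cdot\frac1{192}\Big)g(V)<-\frac3{16}g(V).\qedhere
\]
\end{proof}

A vector on $H_n$ that is invariant under its automorphisms will be written as $(f(u_1);f(v_1),f(v_2),\ldots)$, listing the path up to its middle.

\begin{proposition}\label{prop:H}
If $n\geq9$ and $G=H_n$, then
\[
(M\varepsilon)^\top g_0\geq\tau\omega_0-4,\qquad
(M\varepsilon)^\top g_j\geq\tau\omega_j\quad(j\geq1),\qquad
(M\varepsilon)^\top x>\tau .
\]
\end{proposition}

\begin{proof}
Here $\psi=(-1;0,0,1,1,\ldots)$ and $\chi=(0;m+1,0,\ldots)$. So $(D-3I)\chi=0$ and
\[
A\psi=(n-7;-2,-1,-1,0,\ldots),\qquad\Theta=(m+1;0,m+1,1,1,\ldots).
\]
By Lemma \ref{lem:dom}, $g(v_1)\leq g(v_2)$ and $g(v_i)\leq g(u_1)$. These inequalities give $\Theta^\top g\geq g(V)$, and for $n=9$ they give
\[
\Theta^\top g-\tfrac52g(V)=5g(u_1)+5g(v_2)-5g(v_1)-3g(v_3)-\tfrac32g(v_4)\geq0 .
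\]
Thus $(M\varepsilon)^\top g-\tau g(V)\geq b^\top g$, where $b:=A\psi$ for $n\geq10$ and $b:=A\psi+\frac3{16}\one$ for $n=9$. Since $b(V)\geq2n-22\geq-4$, the first assertion holds. For $n\geq11$ we have $b^\top g\geq(2n-22)g(u_1)\geq0$, and the first inequality is strict for $x$.

For the two remaining orders, direct multiplication gives
\[
\begin{array}{c|c|c}
&n=9&n=10\\ \hline
b&\frac1{16}(35;-29,-13,-13,3)&(3;-2,-1,-1,0)\\[2pt]
Ab&\frac1{16}(-72;57,28,60,44)&(-5;5,3,5,5)\\[2pt]
A^2b&\frac1{16}(262;-116,-27,-72,-24)&(31;-7,0,-2,0)
\end{array}
\]
Write $D':=D-3I$. From $0\leq g(v_i)\leq g(u_1)$ we get, for $n=9$,
\[
(A^2b)^\top g\geq g(u_1),\qquad(D'b)^\top g\geq17g(u_1),\qquad(D'Ab)^\top g\geq-45g(u_1).
\]
For $n=10$ the same holds with $32$ and $-60$ in place of $17$ and $-45$. Since $Ab$ has positive sum, $b^\top g_1>0$. For $j\geq2$, using $g_{j-1}\geq3g_{j-2}$,
\[
b^\top g_j=(A^2b)^\top g_{j-2}+t\big((D'b)^\top g_{j-1}+(D'Ab)^\top g_{j-2}\big)\geq g_{j-2}(u_1).
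\]
Dividing by $\omega_j$ and letting $j\to\infty$ gives $b^\top x\geq x(u_1)/\kappa^2>0$.
\end{proof}

\section{Completion of the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both $W_k^\alpha$ and $\lambda_\alpha$ strictly increase on passing from a proper spanning subgraph to a connected graph. So we may assume that $G$ is the join of $K_r$ and a maximal planar graph. We first let $r=0$. There is only one maximal planar graph for each $n\leq5$.
\smallskip

\noindent\emph{Case 1: $n\geq9$.} Take $t=\alpha/(1-\alpha)$, so that $A_\alpha=(1-\alpha)(M+3tI)$. Let $\Delta_j:=\omega_j(H_n)-\omega_j(G)$. Then $\Delta_0=\Delta_1=0$, and Lemma \ref{lem:gap} gives $\Delta_2=(1+t)^2\gamma(G)\geq4(1+t)^2$.

Put $\rho:=2+2t$. We show by induction that $\Delta_{j+1}\geq\rho\Delta_j\geq0$ for all $j$. By \eqref{eq:rec} and Propositions \ref{prop:G} and \ref{prop:H},
\[
\Delta_3\geq\beta_1\Delta_2-4(1+t)\geq(\beta_1-1)\Delta_2\geq\rho\Delta_2 .
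\]
For $j\geq1$, the same results, the induction hypothesis and $\tau\geq-1$ give
\begin{align*}
\Delta_{j+3}-\rho\Delta_{j+2}&\geq(\beta_1-\rho)\Delta_{j+2}+\beta_0\Delta_{j+1}+(1+t)\tau\Delta_j\\
&\geq\big((\beta_1-\rho)\rho+\beta_0-1-t\big)\Delta_{j+1}\\
&=\big(2m+4-3t+(m-1)t^2\big)\Delta_{j+1}\geq0 .
\end{align*}
Thus $\Delta_j>0$ for $j\geq2$, and the binomial theorem yields $W_k^\alpha(G)<W_k^\alpha(H_n)$ for $k\geq2$. Taking $k$th roots gives $\kappa(G)\leq\kappa(H_n)$. By the two propositions, the right side of \eqref{eq:eig} is strictly smaller for $G$ than for $H_n$. So $\kappa(G)\neq\kappa(H_n)$, and $\lambda_\alpha(G)<\lambda_\alpha(H_n)$.
\smallskip

\noindent\emph{Case 2: $n=8$.} With $t=0$, \eqref{eq:quad} reads $A^2\one=3A\one+9\cdot\one+\psi$, and $\psi=0$ on $E_8$. For any other triangulation, $\psi^\top g_j<0$ for $j\geq1$ and $\psi^\top x<0$. This follows from \eqref{eq:discharge} and Lemma \ref{lem:Phi} if $G\neq H_8$. For $H_8$ it follows from Lemma \ref{lem:dom}, as $\psi^\top g=2g(v_3)-2g(u_1)$. So $\omega_{j+2}<3\omega_{j+1}+9\omega_j$ for $j\geq1$ and $\lambda^2<3\lambda+9$, whereas $E_8$ gives equalities. Since $\omega_2(G)\leq\omega_2(E_8)$, the assertion follows.
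\smallskip

\noindent\emph{Case 3: $n\in\{6,7\}$.} Multiplying \eqref{eq:quad}, with $t=0$, by $A+I$ gives
\[
A^3\one=2A^2\one+(2n-4)A\one+(2n-7)\one+f,\qquad f:=(A+I)\psi .
\]
The vector $f$ is constantly $-2$ on $H_6$ and constantly $-1$ on $E_7$. We claim that on every other triangulation of the same order, $f$ is at most this constant and somewhere smaller. For $n=6$ the only other triangulation is the octahedron, where $f=-5$. On $H_7$ we have $f=(-1;-2,-1,-1)$.

For any other $G$ of order $7$ we have $\psi\leq0$. Indeed, by \eqref{eq:cubic} and \eqref{eq:psi}, $\psi(v)>0$ would force $d(v)=4$ with two occupied cells, making both ends of the chord universal. Hence $f\leq-1$, by Lemma \ref{lem:legs} at cubic vertices and by Lemma \ref{lem:Phi} elsewhere. Also $f(V)\leq4\psi(V)\leq-12$, which proves the claim.

So the walk counts of $H_6$ and $E_7$ satisfy a third-order recurrence with positive coefficients, and their spectral radius is the unique positive root of its characteristic polynomial. The other triangulations satisfy the corresponding strict inequalities, and their values $\omega_0,\omega_1,\omega_2$ are no larger. The assertion follows.
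\smallskip

Finally, let $r\geq1$ and $G=K_r\vee G'$. The block of $A_\alpha(G)$ on $G'$ is $A_\alpha(G')+\alpha rI$. The off-diagonal blocks have all entries $1-\alpha$, and the block on $K_r$ has row sums $r-1+\alpha n$. Expanding by blocks, $W_k^\alpha(G)$ is $W_k^\alpha(G')$ plus a polynomial in $W_0^\alpha(G'),\ldots,W_{k-1}^\alpha(G')$ whose coefficients are nonnegative and independent of $G'$. This transfers the walk inequality.

As in Zhang's treatment of $\alpha=0$ \cite{Zhang}, solving the eigenvalue equation on $G'$ by a geometric series shows that $z=\lambda_\alpha(G)$ satisfies
\[
z-(r-1+\alpha n)=r(1-\alpha)^2\sum_{i\geq0}\frac{W_i^\alpha(G')}{(z-\alpha r)^{i+1}} .
\]
The left side increases with $z$ and the right side decreases. Replacing $G'$ by the extremal triangulation decreases no numerator and increases some, so it strictly increases the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
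Adding an edge increases $\tr A^k$ for even $k$, so we may assume that $G$ is a triangulation. Let $\lambda_1$ and $\lambda_n$ be the largest and least eigenvalues of $H_n$. We first prove
\begin{equation}\label{eq:four}
\tr A(G)^4\leq\lambda_1^4+\lambda_n^4 .
\end{equation}
The difference of the unit vectors at $u_1$ and $u_2$ is an eigenvector of $H_n$ with eigenvalue $-1$. The other $n-1$ eigenvalues are interlaced by those of $P_{n-2}$. Therefore
\[
\tr A(H_n)^4-\lambda_1^4-\lambda_n^4\leq1+\tr A(P_{n-2})^4=6n-21,
\]
and Lemma \ref{lem:gap} gives \eqref{eq:four} for $n\geq11$.

Since $\tr A(H_n)^4=8n^2+30n-164$, the same lemma bounds $\tr A(G)^4$ by $730$ for $n=9$ and by $900$ for $n=10$. The vectors $(10;5,6,6,6)$ and $(-6;4,2,3,2)$ have Rayleigh quotients $2208/430$ and $-328/134$ on $H_9$, and $2520/466$ and $-8/3$ on $H_{10}$. As $5.134^4+2.447^4>730$ and $5.4^4+(8/3)^4>900$, \eqref{eq:four} holds for these orders too.

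By Theorem \ref{thm:main} and \eqref{eq:four}, the fourth powers of the eigenvalues of $G$ are weakly majorized by $(\lambda_1^4,\lambda_n^4,0,\ldots,0)$. The function $y\mapsto y^{k/4}$ is increasing and convex, so $\tr A(G)^k\leq\lambda_1^k+\lambda_n^k<\tr A(H_n)^k$.
\end{proof}

We finish by showing that the walk inequality does not extend to all trees.

\begin{proposition}\label{prop:trees}
For every sufficiently large $n$, some tree has more homomorphisms to a planar graph of order $n$ than to $H_n$.
\end{proposition}

\begin{proof}
Let $p:=\lceil\log_2n\rceil$. Take a root with $j$ leaves and $jp$ further children, each carrying two leaves. The number of homomorphisms from this tree to a graph is $\sum_vf(v)^j$, where $f(v):=d(v)\big(\sum_{u\in N(v)}d(u)^2\big)^p$. On $H_n$ we have $\max f=(4+o(1))(2n^2)^p$. Inserting a cubic vertex into the face $u_1v_2v_3$ of $H_{n-1}$ gives a planar graph with $f(v_2)=(5+o(1))(2n^2)^p$. Now take $j$ large.
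\end{proof}

\end{document}
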